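\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}

\begin{document}

\title[Elliptic curves of rank zero]{Elliptic curves of rank zero \\
with a rational point of order 5, 8 or 10}
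\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that each of the groups $\Z/5\Z$, $\Z/8\Z$ and $\Z/10\Z$ is
the Mordell-Weil group of infinitely many elliptic curves over $\Q$.
In the last case the discriminant of the universal curve has two
irreducible quadratic factors. We do not make these take prime values.
Instead we construct large finite configurations of curves that share
their quadratic factors, and show that a second descent succeeds for
at least one curve in the configuration.
\end{abstract}

\maketitle
\renewcommand{\theenumi}{\roman{enumi}}

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$. By Mazur's theorem \cite{Ma}
the torsion subgroup of $E(\Q)$ is one of the fifteen groups
\[ \Z/N\Z \quad (N \le 10 \text{ or } N = 12), \qquad
   \Z/2\Z \times \Z/2N\Z \quad (N \le 4). \]
For each of these it is easy to find examples of rank $0$. One expects
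there to be infinitely many, so that every group in the list occurs
infinitely often as a full Mordell-Weil group. This would follow from
Silverman's conjecture on ranks in families \cite{Si2}, together with
the expected behaviour of root numbers.

The difficulty of the problem depends on the cusps of the relevant
modular curve. For eight of the groups all the cusps are rational, and
so the discriminant is a product of linear forms. Families of this
kind can be studied by combining descent with the theorem of Green,
Tao and Ziegler \cite{GT1}, \cite{GT2}, \cite{GTZ} on prime values of
linear forms. Koymans and Pagano \cite{KP} used this approach for
quadratic twists, and Zywina \cite{Zy} for non-isotrivial families,
where he obtained infinitely many curves of each rank $r \le 4$.
Achenjang and Woo \cite{AW}, extending work of Green and Sawhney
\cite{GS}, have recently shown that one definite quadratic form may be
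added to the linear forms.

For the other seven groups we know of no earlier result. The
discriminant has one irreducible quadratic factor for $\Z/5\Z$ and for
$\Z/8\Z$, and two for $\Z/10\Z$. All of these are indefinite. We
settle these three cases.

\begin{Theorem}
\label{thm:main}
Let $N \in \{5,8,10\}$. There are infinitely many elliptic curves
$E/\Q$, with distinct $j$-invariants, such that $E(\Q) \cong \Z/N\Z$.
\end{Theorem}

Our method does not reach the groups $\Z/7\Z$, $\Z/9\Z$, $\Z/12\Z$ and
$\Z/2\Z \times \Z/8\Z$; see Remark~\ref{rem:limit}.

Most of the paper is concerned with $N=10$. Here we are unable to
prescribe even the parity of the number of prime factors of both
quadratic forms at once. The proof gets around this in three steps.
\begin{itemize}
\item We force many fixed primes into the discriminant. The Selmer
groups of the $2$-isogeny and its dual are then large, but do not
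depend on the Legendre symbols between the unknown primes. A second
descent proves rank $0$ under two conditions, each involving only one
of the quadratic forms.
\item We show that, for most values of a quadratic form, its condition
can be met by factorising the linear forms in one of a bounded number
of ways.
\item We construct a finite bipartite graph of large average degree,
whose edges are curves in the family and whose vertices are values of
the quadratic forms. We prescribe a factorisation of the linear forms
on every edge. However the vertices then factorise, some edge suits
both its endpoints.
\end{itemize}
The idea of avoiding the parity problem by sieving many related forms,
and then applying the pigeonhole principle, goes back to Heath-Brown
\cite{HB}.

The descent calculations occupy Sections~\ref{sec:first}
and~\ref{sec:second}. In Section~\ref{sec:forms} we state the result
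we need on values of binary forms, and in Section~\ref{sec:sieve} we
prove it. The graph is constructed in Section~\ref{sec:graph}. We
deduce Theorem~\ref{thm:main} for $N=10$ in Section~\ref{sec:ten}, and
for $N=5$ and $8$ in Section~\ref{sec:small}.

\section{Descent by $2$-isogeny}
\label{sec:first}

We write a pair of $2$-isogenous elliptic curves as
\begin{equation}
\label{eq:curves}
E_i : \quad y^2 = x\big((x-h_i)^2 - c_i\big) \qquad (i=1,2)
\end{equation}
where $h_2 = -2h_1$ and $c_2 = 4(h_1^2-c_1)$. Over a field $K$ the
connecting map $\delta_i : E_i(K) \to K^\times/(K^\times)^2$ sends
$(x,y)$ to $x$ if $x \ne 0$, and $(0,0)$ to $h_i^2-c_i$. Its kernel is
the image of $E_{3-i}(K)$. If $I_i = \delta_i(E_i(\Q))$ then by
\cite[X.4]{Si1}
\begin{equation}
\label{eq:rank}
2^{\rank E_1(\Q)} = |I_1| \, |I_2| / 4.
\end{equation}

\begin{Lemma}
\label{lem:local}
Let $\delta$ be the connecting map for $y^2 = x((x-h)^2-c)$ over a
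local field $K$. In (i) and (ii) suppose that $K$ has valuation $v$
and odd residue characteristic, and that $h$ and $c$ are integral.
\begin{enumerate}
\item If $v(h^2-c)=0$ then the values of $\delta$ have even valuation.
\item If $v(h)=0<v(c)$, and either $h$ is a square or $v(c)$ is odd,
then $\delta$ is trivial.
\item If $K=\Q_2$, $h \equiv 1 \pmod{8}$ and $2^7 \mid c$, or if
$K=\R$, $h>0$ and $h^2>c$, then $\delta$ is trivial.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $g = (x-h)^2-c$. In (i), if $v(x) \ne 0$ then $v(g)$ is even. In
(ii), if $v(x-h) \le 0$ then $g$ is a non-zero square. Otherwise $x/h$
is the square of a unit. This suffices if $h$ is a square. If $v(c)$
is odd then $g \ne 0$ and $v(g)$ is even, which again forces $g$ to be
a square. Over $\Q_2$, either $x \equiv h \pmod{8}$ or $g$ is a
non-zero square. Over $\R$ we have $g>0$ whenever $x \le 0$.
\end{proof}

Let $P_1$ and $P_2$ be disjoint finite sets of primes congruent to $1$
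mod $120$, such that any two primes in $P_1 \cup P_2$ are quadratic
residues of each other. By Dirichlet's theorem these exist with any
given cardinalities. We put $S = \{2,3,5\} \cup P_1 \cup P_2$, and
write $a^*$ for the largest divisor of $|a|$ prime to $S$. A congruence
mod $P_j$ means a congruence modulo each prime in $P_j$.

Let $V_j \subset \Q^\times/(\Q^\times)^2$ be the $\F_2$-vector space
with basis $P_j$, and let $V_j^\vee$ be its dual. If $a$ is prime to
$P_j$ then its {\em symbol} $\xi_j(a) \in V_j^\vee$ sends $p \in P_j$
to the Legendre symbol $(a/p)$, written additively. We have
$\xi_j(a) = \xi_j(a^*)$. For a prime $q \notin P_j$ the kernel of
$\xi_j(q)$ consists of the elements of $V_j$ that are squares in
$\Q_q$.

We say that a pair of coprime integers $(m,n)$ is {\em admissible} if
$0<10m<n$ and
\[ m \equiv 0 \pmod{8 \text{ and } P_2}, \qquad
   m \equiv n \pmod{15 \text{ and } P_1}. \]
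The small primes are dealt with by the following easily checked fact.
\begin{equation}
\label{eq:small}
\parbox{0.8\textwidth}{An element of $\langle -1,2,3,5 \rangle \subset
\Q^\times/(\Q^\times)^2$ is trivial if it is a square in $\R$ and
$\Q_2$, or if it is a square in $\Q_3$ and $\Q_5$.}
\end{equation}

\section{A second descent}
\label{sec:second}

Fix $j \in \{1,2\}$. For $d \in V_j$ let $\chi_d$ be the character of
$\Q(\sqrt{d})$, with values in $\F_2$. For $p \in P_j$ let $\psi_p$ be
a character of conductor $p$ and order $4$, with values in $\Z/4\Z$,
and put $\psi_d = \sum_{p \mid d} \psi_p$. We choose functions
$\theta_{p,p'} : \Gal(\overline{\Q}/\Q) \to \F_2$, for $p,p' \in P_j$,
satisfying
\[ \theta_{p,p'}(\sigma\tau) = \theta_{p,p'}(\sigma) +
\theta_{p,p'}(\tau) + \chi_p(\sigma)\chi_{p'}(\tau). \]
If $p<p'$ we use the field of R\'edei and Reichardt \cite{RR}, which
is dihedral of degree $8$ over $\Q$, and cyclic and unramified at all
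finite primes over $\Q(\sqrt{pp'})$. We then put
$\theta_{p',p} = \theta_{p,p'} + \chi_p\chi_{p'}$. We take
$\theta_{p,p}$ to be the second binary digit of $\psi_p$. All these
functions factor through a finite Galois extension $K_j/\Q$, ramified
at no finite prime outside $P_j$.

For $\sigma \in \Gal(K_j/\Q)$ let $\Theta_\sigma$ be the bilinear form
on $V_j$ with matrix $(\theta_{p,p'}(\sigma))$, and let
$\xi_j(\sigma)$ be the linear form $d \mapsto \chi_d(\sigma)$. Then
\begin{equation}
\label{eq:cocycle}
\Theta_{\sigma\tau} = \Theta_\sigma + \Theta_\tau +
\xi_j(\sigma) \otimes \xi_j(\tau).
\end{equation}
For each prime $q \notin P_j$ we choose a Frobenius element $\sigma$
and put $\Theta_j(q) = \Theta_\sigma$. We define $\Theta_j(-1)$ using
a complex conjugation, and extend to non-zero integers prime to $P_j$
by the rule $\Theta_j(ab) = \Theta_j(a)+\Theta_j(b)$.

\begin{Lemma}
\label{lem:theta}
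\begin{enumerate}
\item For every alternating form $A$ on $V_j$ there exists $\tau$ in
the commutator subgroup of $\Gal(K_j/\Q)$ with
$\Theta_{\sigma\tau} = \Theta_\sigma + A$ for all $\sigma$.
\item Suppose $W \subset V_j$ is annihilated by the symbols of all the
primes dividing $a$. Then $\Theta_j(a)|_W$ is independent of the
choice of Frobenius elements, and $2\Theta_j(a)(d,d) = \psi_d(a)$ for
all $d \in W$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By~\eqref{eq:cocycle} the commutator of $\sigma$ and $\tau$ has form
$\xi_j(\sigma) \wedge \xi_j(\tau)$. These span the alternating forms,
which proves (i). It also shows that the restriction of
$\Theta_\sigma$ to $\ker \xi_j(\sigma)$ depends only on the conjugacy
class of $\sigma$. Finally
$\Theta_\sigma(d,d) = \sum_p \theta_{p,p}(\sigma) + \sum_{p<p'}
\chi_p(\sigma)\chi_{p'}(\sigma)$, with sums over the primes dividing
$d$. This is the second binary digit of $\psi_d(\sigma)$, and the
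first digit is $\chi_d(\sigma)$.
\end{proof}

We now specialise to the universal curve with a point of order $10$;
see \cite{Ku}. Let
\begin{align*}
H_1 &= (n-m)(n+m), & Q_1 &= n^2+4mn-m^2, & B_1 &= H_1Q_1, \\
H_2 &= mn, & Q_2 &= n^2-mn-m^2, & B_2 &= -H_2Q_2.
\end{align*}
In~\eqref{eq:curves} we take
\[ h_1 = (m^2+n^2)(m^4-2m^3n-6m^2n^2+2mn^3+n^4), \qquad
c_1 = 64H_2^4B_2. \]
Then $h_1^2-c_1 = H_1^4B_1$, and so $\delta_i(0,0) = B_i$. There is a
rational point of order $5$ on $E_1$ with $x = (n-m)^2(n+m)^4$.

Let $(m,n)$ be admissible, and let $\{i,j\} = \{1,2\}$. The six
irreducible factors of $B_1B_2$ take pairwise coprime positive values.
Modulo $P_j$ we find that $H_i$ and $Q_i$ are squares and
$B_i \equiv n^4$. Moreover $h_j$ is a non-zero square modulo each odd
prime dividing $H_i$. By Lemma~\ref{lem:local}, the map $\delta_j$ is
trivial over every finite extension of $\Q_p$ for odd $p \mid H_i$, and
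over $\Q_p$ for $p \, \| \, Q_i$. Also $\delta_1$ is trivial over $\R$
and $\Q_2$.

Let $W_j \subset V_j$ be the annihilator of the symbols of the primes
dividing $B_i$. The next lemma is a second descent. Its proof follows
the usual computation of the Cassels-Tate pairing on an isogeny Selmer
group as a sum of Hilbert symbols; see \cite[\S\S 2,3]{F2}. Fields such
as $K_j$ were used by Smith \cite{Sm} to govern this pairing in twist
families.

\begin{Lemma}
\label{lem:second}
If $d \in I_j \cap W_j$ then $\Theta_j(B_i)(d,d')=0$ for all
$d' \in W_j$.
\end{Lemma}
\begin{proof}
We may suppose $d \ne 1$. Let $K = \Q(\sqrt{d})$. A point of $E_j(\Q)$
with image $d$ lifts to a point $P \in E_i(K)$ whose conjugate is
$P + (0,0)$. Therefore $\alpha = \delta_i(P)$ satisfies
$\alpha\overline{\alpha} = B_i$ in $K^\times/(K^\times)^2$.
By~\eqref{eq:cocycle}, the map $\sigma \mapsto \Theta_\sigma(d,d')$ is
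a character of $\Gal(\overline{\Q}/K)$, which differs from its
conjugate by $\chi_{d'}$. It corresponds to some
$\gamma \in K^\times/(K^\times)^2$ with
$\gamma\overline{\gamma} = d'$.

The Hilbert symbols $(\alpha,\gamma)_{\mathfrak p}$ sum to zero. If
$\mathfrak p$ lies above $P_j$ then $\alpha$ is a local square. If
$\mathfrak p$ is any other finite prime not dividing $2B_i$ then
$\alpha$ has even valuation and $\gamma$ is unramified. So these
places make no contribution. Now let $q$ be $\infty$ or a prime
dividing $2B_i$. Both $d$ and $d'$ are squares in $\Q_q$. So there are
two places $\mathfrak p$ and $\overline{\mathfrak p}$ above $q$, and
together they contribute
\[ (\alpha,\gamma)_{\mathfrak p} +
(\overline{\alpha},\overline{\gamma})_{\mathfrak p} =
(B_i,\gamma)_{\mathfrak p}. \]
For finite $q$ this is $v_q(B_i)\Theta_j(q)(d,d')$. For $q = \infty$
it is $\Theta_j(B_i/|B_i|)(d,d')$. Summing over $q$ proves the lemma.
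\end{proof}

\begin{Proposition}
\label{prop:crit}
Let $(m,n)$ be admissible with $n \equiv 3 \pmod{4}$. Suppose that for
both choices of $(i,j)$
\begin{enumerate}
\item $B_i^*$ is square-free, and its only positive divisors in the
kernel of $\xi_j$ are $1$, $H_i^*$, $Q_i$ and $B_i^*$, and
\item $\Theta_j(B_i)$ is non-degenerate on $W_j$.
\end{enumerate}
Then $E_1(\Q) \cong \Z/10\Z$.
\end{Proposition}
\begin{proof}
Let $d \in I_j$. By Lemma~\ref{lem:local}(i) we may write
$d = ud_0d_1$ with $u \in \langle -1,2,3,5 \rangle$, $d_0 \in V_j$ and
$d_1$ a positive divisor of $B_j^*$. Since $d$ is a square mod $P_i$
we have $\xi_i(d_1)=0$. So by (i), after multiplying by $B_j$ if
necessary and changing $u$ and $d_0$, we have $d = ud_0$ or
$d = ud_0H_j$. If $j=1$ then $d$, $d_0$ and $H_1$ are squares in $\R$
and $\Q_2$. If $j=2$ then $d$, $d_0$ and $H_2$ are squares in $\Q_3$
and $\Q_5$. Hence $u=1$ by~\eqref{eq:small}.

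Suppose $j=1$ and $d = d_0H_1$. Since $d$ is a square modulo every odd
prime dividing $mn$, quadratic reciprocity gives $(m/d_0)=1$ and
$(n/d_0) = (-1/n) = -1$. This contradicts $m \equiv n \pmod{d_0}$.
Likewise if $j=2$ and $d = d_0H_2$ then $((n-m)/d_0)=1$ and
$((n+m)/d_0)=-1$, contradicting $d_0 \mid m$.

Therefore $d \in V_j$. It is a square at every prime dividing $B_i^*$,
and so belongs to $W_j$. By (ii) and Lemma~\ref{lem:second} it is
trivial. Thus $I_j = \langle B_j \rangle$ for $j=1,2$, and the rank is
$0$ by~\eqref{eq:rank}. The torsion subgroup is determined by Mazur's
theorem.
\end{proof}

\section{Almost prime values of binary forms}
\label{sec:forms}

By a {\em system} of size $(r,s)$ we mean the following data.
\begin{itemize}
\item Irreducible binary quadratic forms $R_1,\ldots,R_r$ and binary
linear forms $L_1,\ldots,L_s$, with rational coefficients, no two of
them proportional.
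\item A closed square $\Omega \subset \R^2$ on which the forms are
positive.
\item A coset $\Lambda$ of $M\Z^2$ in $\Z^2$ on which the forms take
integer values, and on which their product has no fixed prime divisor.
\item For each $v \le r$ a set $\cQ_v$ of primes, of positive natural
density, that split in the splitting field of $R_v$.
\end{itemize}
A {\em pattern} of length at most $k$ assigns to each linear form $L$
a finite Galois extension $K/\Q$ and elements
$\sigma_1,\ldots,\sigma_{k'}$ of $\Gal(K/\Q)$, where $2 \le k' \le k$.
We require that, for all $\bx \in \Lambda$, the residue class of
$L(\bx)$ corresponds to $\sigma_1 \cdots \sigma_{k'}$ under the Artin
map for the maximal abelian subfield $K^{\rm ab}$. We say that $\bx$
{\em follows} the pattern if each $L(\bx)$ is a product of primes
$p_1 \cdots p_{k'}$ whose Frobenius classes contain
$\sigma_1,\ldots,\sigma_{k'}$ respectively.

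Given $X$ and $u$, we call a positive integer {\em rough} if it is
square-free, at most $X^2$, and has no prime factor $p \le X^{1/u}$.

\begin{Theorem}
\label{thm:forms}
Given $r$, $s$, $k$ and $\eps>0$ there are constants $u$ and $C$ with
the following property. For every system of size $(r,s)$, and all
large $X$, there are probability measures $\mu_1,\ldots,\mu_r$ on the
positive integers satisfying (i), (ii) and (iii) as $X \to \infty$.
\begin{enumerate}
\item The rough integers have $\mu_v$-measure at least $1-\eps-o(1)$.
The measure of the rough primes is bounded away from $0$.
\item Fix a surjective homomorphism $\xi : (\Z/P\Z)^\times \to \F_2^N$
and a subset $U \subset \F_2^N$. The rough integers $n$ with a divisor
$1<d \le \sqrt{n}$ such that $\xi(d) \in U$ have $\mu_v$-measure at
most $C\,2^{-N}|U|+o(1)$.
\item Fix a pattern of length at most $k$. There is a random tuple
$(\bx,q_1,\ldots,q_r)$ such that $\bx \in \Lambda \cap X\Omega$
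follows the pattern, with primes exceeding $X^{1/u}$, and such that
for each $v$ the prime $q_v \in \cQ_v$ divides $R_v(\bx)$, we have
$\log X<q_v<X^{1/u}$, and the distribution of $R_v(\bx)/q_v$ is within
$o(1)$ of $\mu_v$ in total variation.
\end{enumerate}
\end{Theorem}

It is important that $u$ and $C$ do not depend on the coefficients of
the forms, and that the $\mu_v$ do not depend on the pattern. We make
no claim about the joint distribution of the $R_v(\bx)/q_v$.

Linear equations in primes with Chebotarev conditions were studied by
Frei, K\"onig and Tinkov\'a \cite{FKT}. Our proof needs coefficients
as large as a power of $\log X$, as in work of Bienvenu \cite{Bi}. We
take $k' \ge 2$ so that only Type~II sums arise. The primes $q_v$
allow us to remove a quadratic form by the Cauchy-Schwarz inequality,
as in \cite{FH}, \cite{GS} and \cite{AW}.

\section{Sieve weights and correlations}
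\label{sec:sieve}

In this section we prove Theorem~\ref{thm:forms}. Let
$w = \log\log X$, $z = X^{1/u}$ and $Y = (\log X)^B$, where $B$ and
$u$ are large in terms of $r,s,k,\eps$. Let $W$ be the product of $M$,
a common denominator for the coefficients of the forms, and the primes
$p \le w$. Then $W = (\log X)^{1+o(1)}$. We restrict $\bx$ to a class
mod $W$, contained in $\Lambda$, on which all the forms are prime
to~$W$.

If $q \in \cQ_v$ is large then $R_v$ vanishes mod $q$ on a sublattice
of index $q$. So there is an integer matrix $\pi$ of determinant $q$
with
\[ R_v(\pi\by) = qR'_v(\by), \]
where $R'_v$ has the same discriminant as $R_v$, and bounded
denominators. Multiplying $\pi$ on the right by an element of
$\operatorname{SL}_2(\Z)$, we may assume that $R'_v$ lies in a fixed
finite set. Since the integral automorphs of $R_v'$ are cocompact in
its real orthogonal group, we may also assume that $\pi$ has entries
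$O(\sqrt{q})$. By the pigeonhole principle there is a set $\Pi_v$ of
at least $Y/(\log X)^9$ such matrices, with distinct determinants in
$(Y,2Y]$, that give the same form $R'_v$, are congruent mod $W$, and
have entries differing by at most $\sqrt{Y}/\log X$.

We use the Brun-Hooley sieve \cite{FoH}. For $l \ge 1$ let $J_l$ be
the set of primes $p>w$, outside $(Y,2Y]$, with
$z^{2^{-l}}<p \le z^{2^{1-l}}$. Let $k_l = 2(l+l_0)$, where $l_0$ is
large in terms of $\eps$. Let $b_l(n) = \sum (-1)^{|T|}$, summed over
the sets $T$ of at most $k_l$ primes in $J_l$ dividing $n$. If exactly
$t$ primes in $J_l$ divide $n$ then
\begin{equation}
\label{eq:brun}
1_{t=0} \le b_l(n) \le 1_{t=0} + \tbinom{t}{k_l+1}.
\end{equation}
For $F$ one of our forms let $\nu_F(n) = \prod_l b_l(n)/\beta_{F,l}$,
where $\beta_{F,l}$ is the mean of $b_l(F(\bx))$ over $\bx$ modulo the
primes in $J_l$. Since $\sum_{p \in J_l} 2/p \le 2$ we have
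$\beta_{F,l} \ge e^{-3}$. The forms $R_v$ and $R'_v$ give the same
function, and we omit the subscript $F$ from now on. We also put
\[ \kappa_v(\bx) = \nu(R_v(\bx)) \,
\frac{\#\{\pi \in \Pi_v : \bx \in \pi\Z^2\}}
{\sum_{\pi \in \Pi_v} 1/\det\pi}. \]

In the next lemma the numbers of factors and of variables are bounded
in terms of $r$ and $s$.

\begin{Lemma}
\label{lem:sieve}
Consider a product of factors $\nu(F(\phi(\mathbf t)))$ and
$\kappa_v(\phi(\mathbf t))$, each with its own affine map
$\phi : \Z^d \to \Z^2$. Suppose that the corresponding polynomials
$F \circ \phi$ and $R_v \circ \phi$ are integer valued, and non-zero
modulo every prime $w<p \le z$. Take the mean over a box with sides at
least $X^{1/3}$.
\begin{enumerate}
\item The mean is at most $(\log X)^{O(1)}$, with exponent independent
of $B$.
\item Suppose that, modulo all primes $w<p \le z$ not dividing some
positive integer $\Delta \le (\log X)^{O(1)}$, the maps $\phi$ are
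surjective and the polynomials are pairwise coprime. Then the mean is
$1+o(1)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
If $u$ is large then expanding the product gives at most $X^{1/10}$
terms, each a congruence condition with modulus at most $X^{1/10}$.
With negligible error we may therefore let $\mathbf t$ be uniformly
distributed modulo each prime. The mean is now a product over the
ranges $J_l$ and $(Y,2Y]$. Each polynomial vanishes mod $p$ with
probability at most $2/p$, and taking absolute values proves (i).

For (ii) fix a range $J$, and compare the mean of the product of the
numerators with the product of the denominators. The terms in which no
prime divides $\Delta$, or is used by two factors, agree. Two coprime
polynomials both vanish mod $p$ with probability $O(p^{-2})$. Since
$\sum_{p \in J} 1/p = O(1)$, the other terms are $O(\eta(J))$ in
total, where
\[ \eta(J) = \sum_{p \in J} p^{-2} + \sum_{p \in J,\ p \mid \Delta} p^{-1}. \]
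Since $\log\Delta = O(w)$ we have $\sum_l \eta(J_l) = O(1/\log w)$,
and the denominators $\beta_{F,l}$ are bounded below. For the range
$(Y,2Y]$ we have $\eta \ll (\log X)/Y$, and each denominator is at
least $(\log X)^{-10}$. So it suffices to take $B$ large.
\end{proof}

For a linear form $F$ it is enough in (ii) that $F \circ \phi$ is
surjective. Since the weights are non-negative, the lemma extends by
tiling to the large convex regions used below. It also shows that a
boundary strip of relative area $o(1)$ contributes $o(1)$.

Now fix a pattern. To a linear form $L$, with data
$K,\sigma_1,\ldots,\sigma_{k'}$, we attach the weight
\[ f_L(n) = c \prod_{p \le w}(1-1/p) \sum_{n = p_1 \cdots p_{k'}} \log p_{k'}, \]
where the primes have the specified Frobenius classes, and all but the
last lie between $X^{0.4/(k'-1)}$ and $X^{0.45/(k'-1)}$. If $u>3k$
then $f_L(n) \ll \nu(n)$ for $n \asymp X$.

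Call an arithmetic progression of integers $n \asymp X$ {\em suitable}
if it has length at least $X/(\log X)^{O(1)}$, its common difference
$\Delta$ is a multiple of $W$ and of the conductor of $K^{\rm ab}$,
and its terms are prime to $\Delta$ with Artin symbol
$\sigma_1 \cdots \sigma_{k'}$. For a fixed field $K$, the Chebotarev
density theorem holds uniformly in such progressions, by the
Siegel-Walfisz theorem for number fields \cite{Go}, \cite{Mi}. We
apply this to $p_{k'}$, and note that the primes $p>w$ dividing
$\Delta$ satisfy $\sum 1/p = o(1)$. It follows that we may choose the
constant $c>0$ so that $f_L$ has mean $1+o(1)$ on all suitable
progressions.

\begin{Lemma}
\label{lem:gowers}
For fixed $t \ge 2$, the normalised Gowers $U^t$ norm of $f_L-1$ on a
suitable progression $\mathcal P$ is $o(1)$.
\end{Lemma}
\begin{proof}
We use the inverse theorem of \cite{GTZ} in the form
\cite[Theorem~5.1]{DK}. This says that if a function is majorised by a
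weight sufficiently close to $1$ in $U^{2t}$, and has $U^t$ norm at
least $\delta$, then it has correlation $\gg_\delta 1$ with a
nilsequence of complexity $O_\delta(1)$. By Lemma~\ref{lem:sieve} the
weight $(\nu+1)/2$ is $1+o(1)$ in $U^{2t}$ on $\mathcal P$. So it
suffices to show that $f_L-1$ has correlation $o(1)$ on $\mathcal P$
with any nilsequence of bounded complexity. We may regard this as a
polynomial nilsequence in the variable $n$.

The factorisation argument in \cite[\S 2]{GT2} gives the following,
for any fixed $A$. There exists $M_1$, with
$\log X \le M_1 \le (\log X)^{O_A(1)}$, and a partition of all but
$o(|\mathcal P|)$ terms of $\mathcal P$ into progressions
$\mathcal P'$, with the same common difference and with length at
least $X/M_1^{O(1)}$. On each $\mathcal P'$ the nilsequence is
$c'+g(n)+o(1)$, where $c'$ is a bounded constant, and $g$ is a totally
$M_1^{-A}$-equidistributed nilsequence, of integral zero and
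complexity $M_1^{O(1)}$. The exponents $O(1)$ are independent of $A$.

All but a proportion $o(1)$ of the $\mathcal P'$ are suitable, and
$f_L$ vanishes on the others. So the constants $c'$ contribute $o(1)$.
If $A$ is large then the mean of $g$ on $\mathcal P'$ is $o(1)$.
Finally, the Type~II estimate in \cite[\S 3]{GT2}, after two
applications of the Cauchy-Schwarz inequality, gives
\[ \sum_{ab \in \mathcal P',\ X^{0.4} \le a \le X^{0.45}}
\alpha_a\beta_b\,g(ab) \ll X M_1^{O(1)-c_0A} \]
for all bounded sequences $\alpha$ and $\beta$, where $c_0>0$ is
independent of $A$. Taking $a = p_1 \cdots p_{k'-1}$ and $b = p_{k'}$
shows that the mean of $f_L\,g$ on $\mathcal P'$ is also $o(1)$.
\end{proof}

Let $\omega(\bx) = \prod_L f_L(L(\bx)) \prod_v \kappa_v(\bx)$, and let
$\omega_v$ be the same product with $\kappa_v$ omitted. We write
$\EE_\bx$ for the mean over our class mod $W$ in $X\Omega$. For fixed
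$v$ we write $\EE_\by$ for the mean over those $\by \in \Z^2$ such
that $\pi\by$ lies in this set for all $\pi \in \Pi_v$. These form a
single class mod $W$ in a convex region, which makes up a proportion
$1-o(1)$ of each $\pi^{-1}(X\Omega)$.

\begin{Lemma}
\label{lem:count}
We have $\EE_\bx\,\omega(\bx) = 1+o(1)$. Uniformly for
$\pi,\pi' \in \Pi_v$ we also have
\begin{align*}
\EE_\by\,\nu(R'_v(\by))\,\omega_v(\pi\by) &= 1+o(1), \\
\EE_\by\,\nu(R'_v(\by))\,\omega_v(\pi\by)\,\omega_v(\pi'\by) &= 1+o(1),
\end{align*}
provided in the last case that no two of the forms in $\by$ that occur
are proportional.
\end{Lemma}
\begin{proof}
We treat the three means together, calling the variable $\by$. The
forms that occur have coefficients of size $(\log X)^{O(1)}$. They are
non-zero modulo every prime $p>w$. Indeed for $p = \det\pi$ this holds
since $R_v$ has no root mod $p$ in common with any other form of the
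system.

Let the linear forms be $G_1,\ldots,G_t$, with weights
$f_a \ll \nu_a$. We allow $f_a = \nu_a = 1$, and so may assume
$t \ge 3$. Choose non-zero vectors $\be_a \in W\Z^2$ of size
$(\log X)^{O(1)}$ with $G_a(\be_a)=0$. Let $H$ be $X$ divided by a
sufficiently large power of $\log X$. Let $h_a^0$ and $h_a^1$ be
independent variables, each the sum of two uniformly chosen integers
in $[1,H]$. For $T \subset \{1,\ldots,t\}$ and $\iota \in \{0,1\}^T$
put $\by_\iota = \by + \sum_{a \in T} h_a^{\iota_a}\be_a$. We shift
$\by$ by $\sum_{a \in T} h_a^0\be_a$ and apply the Cauchy-Schwarz
inequality once for each $a \in T$, as in \cite[Appendices B, C]{GT1}
and \cite{CFZ}. For the two functions $\Phi$ considered below this
gives
\begin{equation}
\label{eq:cs}
\Big| \EE\,\Phi(\by) \prod_{a \in T} f_a(G_a(\by)) \Big|^{2^{|T|}}
\ll \EE\Big( \cN \prod_\iota \Phi(\by_\iota) \Big) + o(1),
\end{equation}
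where $\cN = \prod_{a \in T} \prod_{\iota : \iota_a=0}
\nu_a(G_a(\by_\iota))$. Lemma~\ref{lem:sieve}(ii) applies to all the
products of sieve weights that arise here and below. Indeed for linear
forms $\lambda$ and $\lambda'$ over any field, $\lambda(\by_\iota)$
and $\lambda'(\by_{\iota'})$ are proportional only if $\lambda$ and
$\lambda'$ are proportional, and $\lambda(\be_a)=0$ whenever
$\iota_a \ne \iota'_a$. So we may take $\Delta$ to be a product of
determinants and resultants.

First let $T = \{1,\ldots,t\}$, and let $\Phi+1$ be the product of the
weights on the quadratic forms. On expanding, the right hand side
of~\eqref{eq:cs} is $o(1)$. So we may delete these weights.

Next let $T = \{2,\ldots,t\}$ and $\Phi = f_1 \circ G_1 - 1$. We scale
the $\be_a$ for $a \in T$ so that the $G_1(\be_a)$ all equal the same
multiple $\Delta_0$ of $W$ and of the relevant conductor. Replacing
$\by$ by $\by + h\be_1$ does not change $\Phi$. So we may replace
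$\cN$ by its average $\overline{\cN}$ over $1 \le h \le H$. By
Lemma~\ref{lem:sieve}
\[ \EE\,(\overline{\cN}-1)^2 \prod_\iota
\big(\nu_1(G_1(\by_\iota))+1\big) = o(1), \]
and so we may replace $\cN$ by $1$. For fixed $\by$, what remains is
$O(\|f_1-1\|^{2^{t-1}})$, where the norm is the $U^{t-1}$ norm on the
progression $G_1(\by)+\Delta_0[1,2tH]$. This follows from the
Gowers-Cauchy-Schwarz inequality, on expanding the triangular
distribution of the $h_a^{\iota_a}$ in a Fourier series. If $G_1(\by)$
is prime to $\Delta_0$ then the norm is $o(1)$ by
Lemma~\ref{lem:gowers}. The other $\by$ make up a proportion $o(1)$,
and for them $f_1$ is constant on the progression. So we may replace
$f_1$ by $1$. We repeat for $f_2,\ldots,f_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Let $\mu_v$ be the distribution of $R'_v(\by)$, where $\by$ is chosen
with probability proportional to $\nu(R'_v(\by))$. This makes no
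reference to a pattern. Since $R_v'$ is anisotropic, a lattice on
which it is divisible by $d$ has minimum $\gg \sqrt{d}$.

(i) By~\eqref{eq:brun} and the proof of Lemma~\ref{lem:sieve}, the
integers with a prime factor in some $J_l$ have measure at most
$e^3\sum_l 2^{k_l+1}/(k_l+1)! + o(1)$. For large $l_0$ this is at most
$\eps+o(1)$. Those with a prime factor in $(Y,2Y]$ have measure
$o(1)$. On the remaining integers $\nu \le (\log X)^{O(1)}$. For $p>z$
there are $O(X^2/p^2)$ vectors $\by$ with $p^2 \mid R'_v(\by)$, and
these contribute $o(1)$ in total. This proves the first statement.

Mitsui's prime number theorem \cite{Mi}, \cite{Kai} counts prime
elements of an ideal in a convex region, uniformly in residue classes
with modulus up to a power of the logarithm. It shows that $R'_v(\by)$
is prime for a proportion $\gg \log w/\log X$ of the $\by$. For these
we have $\nu \gg \log z/\log w$, and the second statement follows.

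(ii) Fix a rough integer $d \le X$. The $\by$ with $R'_v(\by)$
square-free and divisible by $d$ lie in at most $2^u$ lattices of
index $d$. Each has a basis of size $O(\sqrt{d})$, and so by
Lemma~\ref{lem:sieve} has measure $(1+o(1))/d$. Write $d = d'p$ with
$p$ prime. For fixed $d'$ the sum of $1/p$, over $z<p \le X$ with
$\xi(d'p) \in U$, is $(2^{-N}|U|+o(1))\log u$. The sum of $1/d'$ is
bounded in terms of $u$.

(iii) We choose $\bx$ with probability proportional to $\omega(\bx)$.
For each $v$ we then choose $\pi \in \Pi_v$ uniformly subject to
$\bx \in \pi\Z^2$, and put $q_v = \det\pi$.

Fix $v$, and let $\overline{\omega}(\by)$ be the mean of
$\omega_v(\pi\by)$ over $\pi \in \Pi_v$. For $\pi,\pi' \in \Pi_v$ the
M\"obius map $\pi'\pi^{-1}$ fixes both roots of $R_v$, and so is
determined by the image of any other point. Hence for each $\pi$ the
proviso in Lemma~\ref{lem:count} fails for only $O(1)$ choices of
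$\pi'$. By Lemma~\ref{lem:sieve}(i) these pairs are negligible if $B$
is large. Therefore
\[ \EE_\by\,\nu(R'_v(\by))\,(\overline{\omega}(\by)-1)^2 = o(1). \]
Substituting $\bx = \pi\by$, the probability that $R_v(\bx)/q_v$ lies
in a set $\mathcal S$ is at least
\[ (1+o(1))\,\EE_\by\,\nu(R'_v(\by))\,1_{\mathcal S}(R'_v(\by))\,
\overline{\omega}(\by) = \mu_v(\mathcal S)+o(1), \]
uniformly in $\mathcal S$. Applying this also to the complement of
$\mathcal S$ completes the proof.
\end{proof}

\section{A graph of binary forms}
\label{sec:graph}

We return to the forms $Q_1$ and $Q_2$ of Section~\ref{sec:second}.
There is an integer matrix $\rho_i$ with
$Q_i(\ba) = \det(\ba,\rho_i\ba)$. Given vectors $\ba_0,\ldots,\ba_D$
at which $Q_1Q_2 \ne 0$, we put
\[ \tau_{il} = (\ba_l,\rho_i\ba_l)(\ba_0,\rho_i\ba_0)^{-1}
\quad \text{ and } \quad \gamma_l = \tau_{2l}^{-1}\tau_{1l}
\qquad (1 \le l \le D). \]
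Then $\tau_{il}$ commutes with $\rho_i$ and sends $\ba_0$ to $\ba_l$.
Therefore $\gamma_l$ fixes $\ba_0$, and
\begin{equation}
\label{eq:similar}
Q_i(\tau_{il}\bx) = Q_i(\ba_l)\,Q_i(\bx)/Q_i(\ba_0).
\end{equation}

We first take $\ba_l = (T_l,1)$ where $T_0,\ldots,T_D$ are
indeterminates. The group $\Gamma$ generated by the $\gamma_l$ fixes a
vector. So it is soluble, and hence amenable. There is therefore a
finite non-empty set $\cV_1 \subset \Gamma$ such that
$\cV_2 = \bigcup_l \gamma_l\cV_1$ has at most $2|\cV_1|$ elements. We
form a bipartite graph with vertex set $\cV = \cV_1 \sqcup \cV_2$. For
each $f \in \cV_1$ and $1 \le l \le D$ there is an edge $e = (l,f)$
joining $f$ to $\gamma_lf \in \cV_2$. The set of edges $\cE$ satisfies
$|\cE| \ge D|\cV|/3$. (Erd\H{o}s, Hickerson and Pach \cite{EHP} use a
group of rotations in a similar way, to obtain repeated distances on a
sphere.)

Put $g_e = \tau_{1l}f = \tau_{2l}\gamma_lf$. If $v \in \cV_i$ is an
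endpoint of $e = (l,f)$ then by~\eqref{eq:similar}
\begin{equation}
\label{eq:share}
Q_i(g_e\bx) = Q_i(\ba_l)\,Q_i(v\bx)/Q_i(\ba_0).
\end{equation}
Thus edges with a common endpoint share a quadratic factor. The next
lemma shows that they share nothing else.

\begin{Lemma}
\label{lem:generic}
No two of the forms $Q_i(v\bx)$, for $v \in \cV_i$, and $L(g_e\bx)$,
for $e \in \cE$ and $L \in \{m,\,n,\,n-m,\,n+m\}$, are proportional.
\end{Lemma}
\begin{proof}
We scale each form to take the value $1$ at $\ba_0$, so that
proportional forms are equal. Neither the scaled forms nor the
$\gamma_l$ change if we rescale $\ba_1,\ldots,\ba_D$. With
$\varphi = Q_1/Q_2$, each $\gamma \in \Gamma$ has determinant
\begin{equation}
\label{eq:det}
\prod_{l=1}^D \big(\varphi(T_l)/\varphi(T_0)\big)^{n_l}
\end{equation}
for some integers $n_l$. If this depends only on $T_0$ then it is $1$.

Suppose two of the quadratic forms are equal, say those for $v$ and
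$v'$. Comparing discriminants shows that $\gamma = v'v^{-1}$ has
determinant $1$, and that $v$ and $v'$ are on the same side of the
graph. So $\gamma$ is a proper isometry of $Q_i$ fixing $\ba_0$, and
hence $\gamma=1$.

The scaled linear form $L(\tau_{1l}f\bx)/L(\ba_l)$ has a pole along
the divisor where $T_l \in {\mathbb P}^1$ is the root of $L$. Along
this divisor the elements of $\Gamma$ are regular and invertible, and
the scaled forms for other pairs $(L,l)$ are regular. It remains to
consider two forms with the same $(L,l)$, coming from
$f,f' \in \cV_1$. If they are equal then $\gamma = f'f^{-1}$ preserves
the kernel of $L \circ \tau_{1l}$, and acts on it by $\det\gamma$.
Along the divisor this kernel specialises to the line through $\ba_0$,
and so $\det\gamma$ specialises to $1$. By~\eqref{eq:det} this forces
$\det\gamma=1$. Thus $\gamma$ fixes two independent vectors, and
$f=f'$.
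\end{proof}

The conclusion of the lemma persists when we specialise the $\ba_l$ to
integer vectors, provided that their ratios are not a zero of a
certain non-zero polynomial. We then call $\ba_0,\ldots,\ba_D$
{\em generic}. The graph itself depends only on $D$.

A {\em labelling} by a set $\mathcal L$ assigns a label in
$\mathcal L$ to each end of each edge. A map $\cV \to \mathcal L$
{\em matches} an edge if it agrees with both its labels. The following
is a standard argument in the theory of conflict colourings; see
\cite{DEKO}.

\begin{Lemma}
\label{lem:label}
If $D>24|\mathcal L|^2\log|\mathcal L|$ then there is a labelling such
that every map $\cV \to \mathcal L$ matches at least
$|\cE|/(2|\mathcal L|^2)$ edges.
\end{Lemma}
\begin{proof}
Choose the labels independently at random. By Chernoff's bound a given
map matches too few edges with probability at most
$\exp(-|\cE|/(8|\mathcal L|^2))$. This is less than
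$|\mathcal L|^{-|\cV|}$.
\end{proof}

\section{Curves with a point of order $10$}
\label{sec:ten}

We prove Theorem~\ref{thm:main} for $\Z/10\Z$. The constants are
chosen in the following order. Take $J$ so large that $\eps = (3/5)^J$
satisfies $64J^2\eps<1$, and let
$\mathcal L = \{0,1\} \times \{1,\ldots,J\}$. Fix $D$, the graph, and
a labelling as in Lemma~\ref{lem:label}. Let $u_0$ and $C_0$ be the
constants in Theorem~\ref{thm:forms} for
$(r,s,k,\eps) = (2,4,2,1/8)$. Put $k = (2u_0+1)D+5$, and let $u$ and
$C$ be the constants for $(|\cV|,4|\cE|,k,\eps)$. Finally choose
$N \ge k$ with $C_02^{3-N}<1/8$ and $C2^{k-N}<\eps$, and take
$|P_1| = |P_2| = N$.

The constructions below are made for both choices of
$\{i,j\} = \{1,2\}$. Symbols of divisors of $B_i$ are always taken in
$V_j^\vee$. We often omit $i$ and $j$ from the notation.

\subsection*{The base vectors}
Let $\lambda,\eta,\zeta \in V_j^\vee$ be linearly independent. Choose
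distinct primes $\ell_1,\ell_2 \notin S$, congruent to $1$ mod $5$ and
greater than $2|\cV|+4|\cE|$, such that $\ell_i$ has symbol $\eta$.
Choose an admissible vector $\ba_0 = (m,n)$ with
$n \equiv 3 \pmod{4}$, $\xi_j(n) = \lambda$ and
$\ell_i \, \| \, Q_i(\ba_0)$. Each linear factor $L$ of $B_i$ then
satisfies $\xi_j(L(\ba_0)) = \lambda$. We put
$s_L = L(\ba_0)/L(\ba_0)^*$.

The forms $L/s_L$ and $Q_i/\ell_i$ make a system of size $(2,4)$,
where $\Omega$ is a small square about $\ba_0$, and $\Lambda$ is the
class of $\ba_0$ modulo a large power of
$\ell_1\ell_2\prod_{p \in S}p$. There is no fixed prime divisor, since
$B_1B_2$ has $4$ roots in ${\mathbb P}^1(\F_7)$ and at most $8$ modulo
larger primes. For $\cQ_i$ we take the primes congruent to $1$ mod $5$
with symbol $\zeta$. We apply Theorem~\ref{thm:forms} with any pattern
of length $2$, and with $U = \langle \lambda,\eta,\zeta \rangle$. This
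gives admissible vectors $\ba \in \Lambda$ such that, for both $i$, we
have $Q_i(\ba)/\ell_i = qn'$, where $q$ has symbol $\zeta$, and $n'$
is rough with no divisor $1<d \le \sqrt{n'}$ having symbol in $U$.
Since $n'$ has symbol $\eta+\zeta \in U$, the same is true of all
divisors $1<d<n'$. Therefore $\lambda$ and the symbols of the primes
dividing $qn'$ are linearly independent. There are at most $2u_0+1$ of
these primes.

The prime factors of $B_1B_2(\ba)$ outside $S \cup \{\ell_1,\ell_2\}$
tend to infinity with $X$. So we may choose such vectors
$\ba_1,\ldots,\ba_D$ in turn, so that these prime factors exceed
$2|\cV|+4|\cE|$ and all those occurring for earlier vectors, including
$\ba_0$. By avoiding finitely many ratios at each step, starting with
the choice of $\ba_0$, we ensure that $\ba_0,\ldots,\ba_D$ are
generic. We put $c_{il} = Q_i(\ba_l)/\ell_i$.

\subsection*{The system}
We take the linear forms $L(g_e\bx)/s_L$ and the quadratic forms
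\[ R_v(\bx) = \ell_i\,Q_i(v\bx)/Q_i(\ba_0) \qquad (v \in \cV_i). \]
If $v \in \cV_i$ is an endpoint of $e = (l,f)$ then~\eqref{eq:share}
becomes
\begin{equation}
\label{eq:factor}
Q_i(g_e\bx) = c_{il}\,R_v(\bx).
\end{equation}
Let $S'$ consist of $S$, the primes up to $2|\cV|+4|\cE|$, and the
primes other than $\ell_1,\ell_2$ that divide
$\prod_{l=0}^D Q_1Q_2(\ba_l)$. Let $\Lambda$ be the class of $\ba_0$
modulo a large power of $\prod_{p \in S'}p$, and let $\Omega$ be a
small square about $\ba_0$.

At $\bx = \ba_0$ we have $g_e\bx = \ba_l$, and the forms take the
values $L(\ba_l)/s_L$ and $\ell_i$. These are positive and prime to
$S'$. For $p \notin S'$ all the $\tau_{il}$ belong to $\GL_2(\Z_p)$.
For $p = \ell_1,\ell_2$ this is because $\ba_l \equiv \ba_0 \pmod{p^2}$.
So modulo $p \notin S'$ the forms are integral and non-zero, with
fewer than $p$ roots in all. Hence there is no fixed prime divisor.
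For $\bx \in \Lambda \cap X\Omega$ the vector $g_e\bx$ is integral,
satisfies $0<10m<n$, and is $p$-adically close to $\ba_0$ for all
$p \in S$. Moreover
\begin{equation}
\label{eq:cong}
R_v(\bx) \equiv \ell_i \pmod{P_j} \qquad (v \in \cV_i).
\end{equation}

Let $Z \subset V_j^\vee$ be spanned by $\lambda$ and the symbols of
the primes dividing $c_{i1} \cdots c_{iD}$. It contains
$\eta = \xi_j(c_{i1})$. Choose $\zeta_1,\ldots,\zeta_4$ independent
modulo $Z$, and put
\[ U_0 = Z + \langle \zeta_1,\zeta_2,\zeta_3 \rangle, \qquad
U_1 = U_0 + \langle \zeta_4 \rangle. \]
Then $\dim U_1 \le k$. We fix a conjugacy class in $\Gal(K_j/\Q)$ with
symbol $\zeta_1$. For $v \in \cV_i$ we let $\cQ_v$ be the set of
primes congruent to $1$ mod $5$ with this Frobenius class. It has
positive density since $K_j$ is unramified at $5$. We now have a
system of size $(|\cV|,4|\cE|)$, and Theorem~\ref{thm:forms} provides
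measures $\mu_v$.

\subsection*{The pattern}
Let $A_1,\ldots,A_J$ be alternating forms on $V_j$, to be chosen
later. Let $e = (l,f)$ be an edge with label $(c,t)$ at its endpoint
$v \in \cV_i$. We specify the factorisations of the two linear factors
of $B_i(g_e\bx)$, using the field $K_j$.

The symbols of the primes dividing $c_{il}$, together with $\zeta_1$
and $\zeta_2$, are independent. Their span has a complement in $U_c$
containing $\lambda$ and $\zeta_3$. Choose a basis for this complement
with sum $\lambda$. These are to be the symbols of the primes dividing
the first linear form. The second is to be a product of two primes,
with symbols $\zeta_2$ and $\zeta_2+\lambda$. For each form we lift
the symbols to $\Gal(K_j/\Q)$, choosing the last lift so that the
product has the required image in $\Gal(K_j^{\rm ab}/\Q)$.

Put $b = \ell_i\,B_i(g_e\bx)/R_v(\bx)$. If $\bx$ follows the pattern
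then all the primes dividing $b$ have symbols in $U_c$, and the
restriction of $\Theta_j(b)$ to $U_c^\perp$ is determined by the
pattern. By~\eqref{eq:cong} the integer $b$ is a fourth power mod
$P_j$. So this restriction is alternating by
Lemma~\ref{lem:theta}(ii). By Lemma~\ref{lem:theta}(i) we may adjust
one of the lifts, without changing its image in the abelianisation, so
that
\begin{equation}
\label{eq:adjust}
\Theta_j(b) = A_t \quad \text{ on } U_c^\perp.
\end{equation}
This defines a pattern of length at most $k$.

\subsection*{Good vertices}
Let $v \in \cV_i$ and let $n$ be a rough integer. For $c \in \{0,1\}$
let $W_c(n) \subset V_j$ be the annihilator of $U_c$ and the symbols
of the primes dividing $n$. Let $\Psi_c(n)$ be the restriction of
$\Theta_j(\ell_iqn)$ to $W_c(n)$. This does not depend on the choice
of $q \in \cQ_v$. We say that $n$ is {\em good} if it is rough and
\begin{itemize}
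\item[(a)] no divisor $1<d \le \sqrt{n}$ has symbol in $U_1$, and
\item[(b)] whenever $\dim W_c(n)$ is even and $\Psi_c(n)$ is
alternating, there exists $t \le J$ such that $\Psi_c(n)+A_t$ is
non-degenerate on $W_c(n)$.
\end{itemize}
A random alternating form on an $\F_2$-vector space of even dimension
is non-degenerate with probability at least
$\prod_{a \ge 1}(1-2^{1-2a})>2/5$. So if the $A_t$ are chosen at
random then a given $n$ fails (b) with probability at most $2\eps$. By
Theorem~\ref{thm:forms}(i) and (ii), the expected $\mu_v$-measure of
the integers that are not good is at most $4\eps+o(1)$. We use here
that $\mu_v$ does not depend on the $A_t$.

For each large $X$ we may therefore fix the $A_t$, on both $V_1$ and
$V_2$, so that the sum of these measures over the endpoints of an edge
is on average at most $8\eps+o(1)$. Only finitely many patterns arise
as $X$ varies. By Theorem~\ref{thm:forms}(iii) there exist $\bx$
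following the pattern, and primes $q_v$, such that the proportion of
edges with an endpoint at which $n_v = R_v(\bx)/q_v$ is not good is at
most $8\eps+o(1)<1/(8J^2)$.

Suppose $n_v$ is good. Its symbol is $\eta+\zeta_1 \in U_0$. So by (a)
the only relation modulo $U_1$ between the symbols of its prime
factors is that their sum vanishes. Hence $\dim W_0(n_v)$ and
$\dim W_1(n_v)$ differ by $1$. Let $c$ be the index for which the
dimension is even. By~\eqref{eq:cong} and Lemma~\ref{lem:theta}(ii)
the form $\Psi_c(n_v)$ is alternating. We choose $t$ as in (b), and
assign the label $(c,t)$ to $v$. We assign labels to the other
vertices arbitrarily.

By Lemma~\ref{lem:label} at least $|\cE|/(8J^2)$ edges are matched. So
there is a matched edge $e$ with both endpoints good. We claim that
$g_e\bx$ satisfies the hypotheses of Proposition~\ref{prop:crit}.

By~\eqref{eq:factor} the integers $Q_i(g_e\bx) = c_{il}q_vn_v$ are
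square-free. In particular $g_e\bx$ is primitive, and hence
admissible. The primes dividing each linear form have distinct
symbols, and so $B_i^*$ is square-free. The primes dividing
$B_i^*/n_v$ number $\dim U_c+1$, and their symbols span $U_c$. The
primes dividing $n_v$ contribute exactly one more relation. So the
space of all relations has dimension $2$, and is spanned by those
coming from $H_i^*$ and $Q_i$. This is hypothesis (i). Next
$W_j = W_c(n_v)$, and by~\eqref{eq:adjust} the restriction of
$\Theta_j(B_i)$ to this space is $A_t+\Psi_c(n_v)$. This is
non-degenerate, which is hypothesis (ii).

The curve with parameter $g_e\bx$ therefore has Mordell-Weil group
$\Z/10\Z$. Letting $X \to \infty$ gives infinitely many ratios $m/n$,
and hence infinitely many $j$-invariants. \qed

\section{Curves with a point of order $5$ or $8$}
\label{sec:small}

In these two cases there is only one quadratic form $R$. By
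Theorem~\ref{thm:forms}(i) and (iii) there are infinitely many $\bx$,
following any given pattern, for which $R(\bx) = qq'$ is a product of
distinct large primes with $q \in \cQ_1$. A first descent now
suffices.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\Z/5\Z$]
The curve
\[ E : \quad y^2+(1-t)xy-ty = x^3-tx^2 \]
has a point of order $5$, and discriminant $t^5(t^2-11t-1)$. Write
$t = m/n$ in lowest terms, and suppose that $Q = n^2+11mn-m^2$ is
prime to $5$. Let $\mathcal A$ be the set of primes dividing $mn$, and
$\mathcal B$ the set of primes congruent to $1$ mod $5$ that divide
$Q$. Descent by $5$-isogeny \cite{F1} gives
\[ \rank E(\Q) \le |\mathcal A|+|\mathcal B|-1-2\varrho, \]
where $\varrho$ is the dimension of the subspace of
$\prod_{p \in \mathcal B} \F_p^\times/(\F_p^\times)^5$ spanned by
$\mathcal A$.

Let $e_1,e_2,e_3$ be a basis for this product when
$\mathcal B = \{11,31,41\}$. Let $\Lambda$ be a residue class on which
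$m \equiv n \equiv 1 \pmod{30}$, the primes $11$, $31$ and $41$ divide
$Q$ exactly once, and $n$ has image $e_3$. We take the forms $m$, $n$
and $R = Q/(11 \cdot 31 \cdot 41)$, with $\Omega$ near $(1,1)$, and
let $\cQ_1$ be the set of primes congruent to $4$ mod $5$. We ask that
$m$ and $n$ are each a product of two primes, the first having image
$e_1$ and $e_2$ respectively. Since $R \equiv 1 \pmod{5}$ we have
$q \equiv q' \equiv 4 \pmod{5}$. So $|\mathcal A| \le 4$,
$\mathcal B = \{11,31,41\}$ and $\varrho=3$. The rank is therefore
$0$. Since $E$ has good reduction at $3$, its torsion subgroup has
order at most $7$, and so is $\Z/5\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\Z/8\Z$]
In~\eqref{eq:curves} we take $h_1 = (n-m)^4-8m^2n^2$ and
$c_1 = 64m^4n^4$. Then
\[ h_1^2-c_1 = (n-m)^4(n+m)^2R \quad \text{ where } \quad
R = m^2-6mn+n^2. \]
There is a rational point of order $8$ on $E_2$ with $x = 16m^3n$. So
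$R \in I_1$ and $mn \in I_2$.

Let $|P_1| = |P_2| = 3$, and let $\lambda,\eta,\zeta$ denote a basis
for each of $V_1^\vee$ and $V_2^\vee$. Fix an admissible vector with
$n \equiv 1 \pmod{4}$ and $\xi_j(n) = \lambda$ for $j=1,2$. Let
$\Omega$ be a small square about it, and let $\Lambda$ be its class
modulo a large power of $\prod_{p \in S}p$. We take the form $R$, and
the forms $m$, $n$ and $n \pm m$ divided by their $S$-parts. We ask
that each linear form is a product of two primes. For $m$ these have
symbols $\eta,\eta+\lambda \in V_2^\vee$, for $n$ they have symbols
$\zeta,\zeta+\lambda \in V_2^\vee$, for $n-m$ they have symbols
$\eta,\eta+\lambda \in V_1^\vee$, and for $n+m$ they are congruent to
$3$ mod $4$. We let $\cQ_1$ be the set of primes congruent to $1$ mod
$8$ with symbol $\zeta \in V_2^\vee$.

We also ask that the two primes dividing $m^*$ have symbols
$\eta,\eta+\lambda$ in $V_1^\vee$, that those dividing $n$ have
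symbols $\zeta,\zeta+\lambda$ in $V_1^\vee$, and that those dividing
$(n-m)^*$ have symbols $\eta,\eta+\lambda$ in $V_2^\vee$. These
conditions are compatible with the earlier ones if the base vector
satisfies $\xi_2(m^*) = \lambda$ and $\xi_1((n-m)^*) = \lambda$, which
we arrange by congruences modulo the squares of the primes in
$P_1 \cup P_2$. Since $R \equiv n^2 \pmod{P_2}$ we have
$\xi_2(q') = \zeta$. Thus the four primes dividing $(mn)^*$ have
symbols spanning $V_1^\vee$, and their only relation comes from
$(mn)^*$. The four primes dividing $(n-m)^*R$ have symbols spanning
$V_2^\vee$, and their only relation comes from $R$.

By Lemma~\ref{lem:local} the map $\delta_1$ is trivial at $\infty$ and
at the primes dividing $mn$, and $\delta_2$ is trivial at the primes
dividing $(n-m)R$. Let $p \mid n+m$. A point of $E_1(\Q_p)$ with
$v_p(x)$ odd would have $v_p(x)=1$, and this would force
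$-2h_1 \equiv -16m^4$ to be a square mod $p$. So the values of
$\delta_1$ have even valuation at $p$.

We can therefore write $d \in I_1$ as $ud_0d_1$ with
$u \in \langle -1,2,3,5 \rangle$, $d_0 \in V_1$ and
$d_1 \mid (n-m)^*R$. The conditions at $P_2$ give $d_1 \in \{1,R\}$,
and multiplying by $R$ we may suppose $d_1=1$. Then $u=1$
by~\eqref{eq:small}, and $d_0=1$ by the conditions at the primes
dividing $(mn)^*$. So $I_1 = \langle R \rangle$. In the same way the
conditions at $P_1$, then at $3$ and $5$, and then at the primes
dividing $(n-m)^*R$, show that $I_2 = \langle mn \rangle$.
By~\eqref{eq:rank} the rank is $0$. Since $R$ is not a square, $E_2$
has only one rational point of order $2$. Hence $E_2(\Q) \cong \Z/8\Z$
by Mazur's theorem.
\end{proof}

\begin{Remark}
\label{rem:limit}
The argument of Section~\ref{sec:ten} needs each label to be
determined by a single vertex. For $\Z/12\Z$ and
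$\Z/2\Z \times \Z/8\Z$ the discriminant has three irreducible
quadratic factors, and so for any $2$-isogeny two of them impose
conditions on the same Selmer group. For $\Z/7\Z$ and $\Z/9\Z$ there
is an irreducible cubic factor. Only finitely many M\"obius maps
preserve its roots, and so there is no analogue of the matrices $\pi$
and $\tau_{il}$. We leave these four cases open.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AW} N. Achenjang and K. Woo, Prime values of linear forms and
a quadratic form: one proof and two arithmetic applications,
arXiv:2611.16062.

\bibitem{Bi} P.-Y. Bienvenu, A higher-dimensional Siegel-Walfisz
theorem, {\em Acta Arith.} {\bf 179} (2017).

\bibitem{CFZ} D. Conlon, J. Fox and Y. Zhao, A relative Szemer\'edi
theorem, {\em Geom. Funct. Anal.} {\bf 25} (2015).

\bibitem{DK} P. Dodos and V. Kanellopoulos, Uniformity norms, their
weaker versions, and applications, {\em Acta Arith.} {\bf 203} (2022).

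\bibitem{DEKO} Z. Dvo\v{r}\'ak, L. Esperet, R.J. Kang and K. Ozeki,
Single-conflict colouring, {\em J. Graph Theory} {\bf 97} (2021).

\bibitem{EHP} P. Erd\H{o}s, D. Hickerson and J. Pach, A problem of Leo
Moser about repeated distances on the sphere, {\em Amer. Math.
Monthly} {\bf 96} (1989).

\bibitem{F1} T.A. Fisher, Some examples of 5 and 7 descent for
elliptic curves over $\Q$, {\em J. Eur. Math. Soc.} {\bf 3} (2001).

\bibitem{F2} T.A. Fisher, Higher descents on an elliptic curve with a
rational 2-torsion point, {\em Math. Comp.} {\bf 86} (2017).

\bibitem{FoH} K. Ford and H. Halberstam, The Brun-Hooley sieve,
{\em J. Number Theory} {\bf 81} (2000).

\bibitem{FH} N. Frantzikinakis and B. Host, Higher order Fourier
analysis of multiplicative functions and applications, {\em J. Amer.
Math. Soc.} {\bf 30} (2017).

\bibitem{FKT} C. Frei, J. K\"onig and M. Tinkov\'a, Linear
constellations in primes with arithmetic restrictions,
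arXiv:2408.17441.

\bibitem{Go} L.J. Goldstein, A generalization of the Siegel-Walfisz
theorem, {\em Trans. Amer. Math. Soc.} {\bf 149} (1970).

\bibitem{GS} B. Green and M. Sawhney, Primes of the form $p^2+nq^2$,
arXiv:2410.04189.

\bibitem{GT1} B. Green and T. Tao, Linear equations in primes,
{\em Ann. of Math.} {\bf 171} (2010).

\bibitem{GT2} B. Green and T. Tao, The M\"obius function is strongly
orthogonal to nilsequences, {\em Ann. of Math.} {\bf 175} (2012).

\bibitem{GTZ} B. Green, T. Tao and T. Ziegler, An inverse theorem for
the Gowers $U^{s+1}[N]$-norm, {\em Ann. of Math.} {\bf 176} (2012).

\bibitem{HB} D.R. Heath-Brown, The divisor function at consecutive
integers, {\em Mathematika} {\bf 31} (1984).

\bibitem{Kai} W. Kai, Notes on Mitsui's prime number theorem with
Siegel zeros, preprint.

\bibitem{KP} P. Koymans and C. Pagano, Hilbert's tenth problem via
additive combinatorics, arXiv:2412.01768.

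\bibitem{Ku} D.S. Kubert, Universal bounds on the torsion of elliptic
curves, {\em Proc. London Math. Soc.} {\bf 33} (1976).

\bibitem{Ma} B. Mazur, Modular curves and the Eisenstein ideal,
{\em Publ. Math. IH\'ES} {\bf 47} (1977).

\bibitem{Mi} T. Mitsui, Generalized prime number theorem, {\em Jap. J.
Math.} {\bf 26} (1956).

\bibitem{RR} L. R\'edei and H. Reichardt, Die Anzahl der durch 4
teilbaren Invarianten der Klassengruppe eines beliebigen quadratischen
Zahlk\"orpers, {\em J. reine angew. Math.} {\bf 170} (1934).

\bibitem{Si1} J.H. Silverman, {\em The arithmetic of elliptic curves},
Springer, 1986.

\bibitem{Si2} J.H. Silverman, Divisibility of the specialization map
for families of elliptic curves, {\em Amer. J. Math.} {\bf 107} (1985).

\bibitem{Sm} A. Smith, Governing fields and statistics for 4-Selmer
groups and 8-class groups, arXiv:1607.07860.

\bibitem{Zy} D. Zywina, On the infinitude of elliptic curves over a
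number field with prescribed small rank, arXiv:2602.10865.

\end{thebibliography}

\end{document}
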